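\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tTheta}{\widetilde\Theta}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tight Bounds for the Streaming Complexity of SVM Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the memory needed to minimize the bias-regularized SVM objective, with regularization parameter $\lambda$ and additive error $\eps$, in one pass over a stream of points in $\R^d$. Andoni, Burns, Li, Mahabadi and Woodruff proved lower bounds of order at most $\eps^{-1/2}$, and left open a polynomial gap in every dimension. For constant $\lambda$ we close their gaps up to logarithmic factors, and in high dimensions and in dimension one we do so for all small $\lambda$.

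For $d=\Omega(\log\frac1{\lambda\eps})$, the space complexity is
$\tTheta\big(d\cdot\min\{\frac{1}{\lambda\eps},\frac{\sqrt d}{\sqrt\lambda\,\eps^{3/2}}\}\big)$ bits.
Thus storing the samples needed by stochastic gradient descent is optimal when $d\ge\eps/\lambda$, and can be improved upon when $d$ is substantially smaller. For $d=1$ the complexity is $\tTheta(\eps^{-1/2})$. For fixed $d\ge2$ it is $\tTheta((\lambda\eps)^{-d/(d+1)})$ as long as $\lambda$ exceeds an explicit power of $\eps$, and it is $\tTheta(\lambda^{-(d-1)/(2d+2)})$ when $\eps$ is fixed and $\lambda\to0$.
\end{abstract}

\section{Introduction}

Training a Support Vector Machine (SVM) is one of the basic non-smooth convex problems in machine learning. The input consists of $n$ labelled points $(x_i,y_i)\in\R^d\times\{-1,+1\}$ with $\|x_i\|\le1$. In the bias-regularized formulation one minimizes, over $w=(\theta,b)\in\R^{d+1}$,
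\begin{equation}\label{eq:F}
F_\lambda(w):=\frac\lambda2\|w\|^2+\frac1n\sum_{i=1}^n\max\{0,1-y_i(\theta^Tx_i+b)\}.
\end{equation}
Let $w^*$ be the minimizer, and call $\hat w$ an \emph{$\eps$-minimizer} if $F_\lambda(\hat w)\le F_\lambda(w^*)+\eps$.

Andoni, Burns, Li, Mahabadi and Woodruff \cite{ABLMW} asked how much memory it takes to find an $\eps$-minimizer when the points arrive once, in arbitrary order. Stochastic gradient descent (SGD) needs $\tO(\frac1{\lambda\eps})$ random points \cite{Pegasos}, so $\tO(\frac d{\lambda\eps})$ bits suffice. They obtained better bounds for $d=1,2$ through \emph{point estimation}, the problem of sketching the values of $F_\lambda$. Point estimation in fixed dimension was later settled by Li, Lin and Woodruff \cite{LLW}. To our knowledge the optimization problem has remained open in every dimension.

We write $S_d(\lambda,\eps)$ for the least number of bits with which, for every $n$, a randomized one-pass algorithm finds an $\eps$-minimizer with probability $0.9$ on every stream. We charge for the memory kept between arrivals and do not restrict running time. The algorithm is told $n$ and its position in the stream; storing these would add $O(\log n)$ bits.

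\subsection{Our Results}

Throughout, $0<\lambda\le10^{-4}$, which includes the constant value used in \cite{ABLMW}. Also $\eps$ is at most a small constant, which may depend on $d$ when $d$ is fixed. We put
\[
U=\frac1{\lambda\eps},\qquad \Lambda=\log_2U,
\]
and $\tO,\tTheta$ hide powers of $\log(dU)$.

\subparagraph*{High dimensions.}
Here the previous bounds were $\Omega(\eps^{-1/2})$ and $\tO(d/(\lambda\eps))$. We determine the dependence on all three parameters.

\begin{theorem}\label{thm:high}
Let $N^*=\min\big\{\frac1{\lambda\eps},\frac{\sqrt d}{\sqrt\lambda\,\eps^{3/2}}\big\}$. For every $d$ we have $S_d(\lambda,\eps)=\tO(dN^*)$. There is an absolute constant $C$ such that for all $d\ge C\Lambda$,
\[
S_d(\lambda,\eps)=\Omega(dN^*/\Lambda^4).
\]
Moreover, if $\gamma>0$ is fixed, $\eps\le\eps_0(\gamma)$ and $d\ge U^\gamma+\eps\Lambda/\lambda$, then $S_d(\lambda,\eps)=\Omega_\gamma(d/(\lambda\eps))$.
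\end{theorem}

\subparagraph*{Low dimensions.}
For $d=1$ the previous upper bound was $\tO(\eps^{-1/2}\lambda^{-1/4})$, and \cite{ABLMW} gave no lower bound.

\begin{theorem}\label{thm:one}
$S_1(\lambda,\eps)$ is $\Omega(\eps^{-1/2})$ and $\tO(\eps^{-1/2})$.
\end{theorem}

For fixed $d\ge2$, combining \cite{ABLMW} with \cite{LLW} gives the upper bound $\tO((\eps\sqrt\lambda)^{-2d/(d+3)})$. The known lower bounds were $\Omega(\eps^{-1/4})$ for $d=2$ and $\Omega(\eps^{-1/2})$ for $d\ge3$, both with $\lambda$ polynomially small in $\eps$.

\begin{theorem}\label{thm:low}
Fix $d\ge2$, and let $\kappa=\frac{(d-1)^2}{d^2+6d+1}$ and $\alpha=\frac{2d(d+1)}{d^2+6d+1}$. Then
\[
S_d(\lambda,\eps)=\tO\Big(\min\Big\{(\lambda\eps)^{-\frac d{d+1}},\ \eps^{-2}\lambda^{-\frac{d-1}{2d+2}}\Big\}\Big),
\]
and
\[
S_d(\lambda,\eps)=
\begin{cases}
\Omega\big((\lambda\eps)^{-\frac d{d+1}}\big)&\text{if }\lambda\ge\eps^\kappa,\\[3pt]
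\Omega\big(\eps^{-\alpha}\min\{\sqrt{\eps^\kappa/\lambda},\ \lambda^{-\frac{d-1}{2d+2}}\}\big)&\text{if }\lambda<\eps^\kappa.
\end{cases}
\]
\end{theorem}

These bounds match whenever $\lambda\ge\eps^\kappa$, and also when $\eps$ is fixed and $\lambda\to0$. For constant $\lambda$ the exponent of $1/\eps$ is $d/(d+1)$. So for every $d\geq 2$ optimization is polynomially easier than point estimation, whose exponent is $2d/(d+3)$. In the plane the answer is $\tTheta(\eps^{-2/3})$.

\subsection{Related Work}

\subparagraph*{Streaming and sketching.}
The closest works are \cite{ABLMW} and \cite{LLW}. The latter shows that point estimation takes $\tTheta(\eps^{-2d/(d+3)})$ space in fixed dimension; see \cite{Li} for recent progress on the associated embedding problem. In high dimensions \cite{ABLMW}, building on \cite{LWW}, proves an $\widetilde\Omega(d/\eps^2)$ bound for point estimation. Neither lower bound applies to optimization.

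\subparagraph*{Core-sets and sampling.}
A uniform sample of size $\tO(d/(\lambda\eps^2))$ preserves all values of the regularized hinge loss up to a factor $1\pm\eps$ \cite{SPMIC}. The optimal dimension-free sample size for that guarantee has order $1/(\lambda\eps)^2$ \cite{AMOP}. The lower bounds in this line of work count sampled points and require every value to be preserved. Ours count bits, allow any encoding, and require only an approximate minimizer.

\subsection{Techniques}

\subparagraph*{Upper bounds.}
By strong convexity it is enough to preserve \emph{gradients} to accuracy $\sqrt{\lambda\eps}$. (Gradient matching is a known principle for building core-sets \cite{MBL}.) In fixed dimension this is a range counting problem, to which we apply discrepancy bounds \cite{MWW} and the merge-and-reduce method \cite{BCEG}. For small $\lambda$ we use in addition that a near-optimal $w$ has average loss $O(1)$, even though $\|w\|$ may be large. In fixed dimension this bounds the total sensitivity \cite{LS}, by the argument used for approximating convex bodies by polytopes \cite{Dudley,BI}. In high dimensions it bounds the variances in a chaining argument in the style of \cite{BLM}.

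\subparagraph*{Lower bound in high dimensions.}
As in \cite{ABLMW}, Alice encodes her input in the stream and Bob appends points that force the optimum to reveal it. There, Bob reads one point, which must be heavy enough to move the optimum by itself. Here he reads a sum of many light points. Each point has a public address and a secret payload. Bob activates half of the addresses in one group and cancels the public part of the gradient, so the optimum displays the sum of the active payloads. He recovers the payloads by Fourier inversion on the hypercube, a tool used for point estimation in \cite{LWW,ABLMW}.

\subparagraph*{Lower bound in low dimensions.}
Bob fixes all but one degree of freedom of $w$. The direction in which the last one moves compares a halfspace count with a threshold of his choice. This works only if the bounding hyperplane keeps away from Alice's points, which we arrange by making both points and hyperplanes rational with small denominators. Decoding rests on the $L_2$ discrepancy bound for halfspaces of Alexander \cite{Alexander}, which we prove in the form we need by Beck's Fourier method (see \cite{Mat}). Discrepancy was used for lower bounds of this type in \cite{MN,WY}. For small $\lambda$ we place many copies of the construction in convex position.

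\subparagraph*{Open Problems.}
For fixed $d\ge2$ and $\lambda<\eps^\kappa$ we do not determine the joint dependence on $\lambda$ and $\eps$: the bounds of Theorem~\ref{thm:low} differ by a factor of up to $\poly(1/\eps)$. Is the lower bound, which becomes $\lambda^{-1/6}\eps^{-12/17}$ for small $\lambda$, tight in the plane? The logarithmic factors also remain to be determined.

\section{Point Estimation}

This section gives two sketches with relative error. They supply the low-dimensional upper bounds for small $\lambda$.

\subparagraph*{Setup.}
Write $t_+=\max\{0,t\}$, $z_i=y_i(x_i,1)$ and $h_w(z)=(1-\langle w,z\rangle)_+$. Since $F_\lambda(0)=1$, every $1$-minimizer has norm at most $R:=2/\sqrt\lambda$. Strong convexity gives
\begin{equation}\label{eq:sc}
F_\lambda(w)\ge F_\lambda(w^*)+\tfrac\lambda2\|w-w^*\|^2,
\end{equation}
so every $\eps$-minimizer is within $r:=\sqrt{2\eps/\lambda}$ of $w^*$.

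In all upper bounds we may assume that $n=O(1/(\lambda\eps^2))$ and that coordinates are multiples of $1/W$, where $W=\lceil R\sqrt d/\eps\rceil$. Indeed, by the standard Rademacher bound for Lipschitz losses \cite{BM}, an i.i.d.\ sample of size $O(R^2/\eps^2)$ changes $F_\lambda$ by at most $\eps$ on $\{\|w\|\le R\}$, with probability $0.99$. The sample can be produced as a stream: if $j$ draws remain, pass on $\mathrm{Bin}(j,\frac1{n-i+1})$ copies of the $i$-th point. Rounding coordinates towards zero costs another $\eps$. It also suffices to find an $O(\eps)$-minimizer and rescale $\eps$.

By \emph{merge-and-reduce} we mean keeping at most one summary of $2^j$ points for each $j$. Whenever two summaries have the same $j$, they are added together and compressed. Each point goes through at most $\log_2n$ compressions.

\subsection{Multiplicative approximation for $d=1$}

\begin{lemma}\label{lem:pe1}
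For a stream of integers $x_1,\dots,x_n\in[-W,W]$, a deterministic algorithm with $\eps^{-1/2}\polylog(nW/\eps)$ bits approximates $\sum_i(t-x_i)_+$ within a factor $1+O(\eps)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
A summary is a convex piecewise linear function $g$ that vanishes for $t\le-W$, has integer breakpoints in $[-W,W]$, and has all nonzero slopes between $1$ and $O(n)$. Let $\gamma$ be a power of two with $\gamma^2=\Theta(\eps/\log 2n)$.

To compress $g$, mark its last zero, the next integer, and $W$. Also mark both ends of each later unit interval in $[-W,W]$ across which $g$ or its right derivative passes a power of $1+\gamma$. There are $O(\gamma^{-1}\log(2nW))$ marks. Replace $g$ by its chord between consecutive marks $a<b$. If $b=a+1$, nothing changes. Otherwise the slopes on $[a,b]$ lie in some interval $[\sigma,(1+\gamma)\sigma]$, and the chord exceeds $g$ by at most
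\[
\gamma\sigma(b-a)\le\gamma\,(g(b)-g(a))\le\gamma^2g(a).
\]
Finally round all slopes up to multiples of $\gamma^2$, which preserves convexity. The result lies between $g$ and $(1+\gamma^2)^2g$. Now apply merge-and-reduce.
\end{proof}

For $d=1$ and $\theta\ne0$, the total loss of one label class is $|\theta|\sum_i(t-x_i)_+$ or $|\theta|\sum_i(t+x_i)_+$ for some $t$. Four such sketches and the two class sizes therefore give $F_\lambda$ everywhere within a factor $1+O(\eps)$. Since $\min F_\lambda\le1$, this proves the upper bound in Theorem~\ref{thm:one}.

\subsection{Sensitivity sampling for fixed $d\ge2$}

\begin{lemma}\label{lem:sens}
Let $\mu$ be a finitely supported probability measure on the unit ball $B\subset\R^d$. Let $s(x)$ be the maximum of $\ell(x)$ over affine functions $\ell$ with $\|\nabla\ell\|\le R$ and $\E_\mu\ell_+\le1$. Then $\E_\mu s=O(R^{(d-1)/(d+1)})$.
\end{lemma}

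\begin{proof}
The function $s$ is nonnegative, convex and $R$-Lipschitz, and $s(\bar x)\le1$ at the mean $\bar x$ of $\mu$. So $s\le3R$ on $B$. Fix $t\in[2,3R]$ and let $Q=B\cap\{s\le t\}$.

For $x\in B$ with $s(x)>t$, let $x'$ be the point of the segment $[\bar x,x]$ with $s(x')=t$. Let $\ell_x$ attain the maximum at $x'$, and put $u_x=\nabla\ell_x/\|\nabla\ell_x\|$. Since $\ell_x\le t$ on $Q$, the vector $u_x$ is an outer normal of $Q$ at $x'$. Hence $x'+u_x$ lies on the boundary of the convex body $Q+B\subseteq2B$. This boundary is a $1$-Lipschitz image of the sphere of radius $2$, under nearest-point projection. It can therefore be split into $O((R/t)^{(d-1)/2})$ sets of diameter at most $\sqrt{t/R}$.

Suppose that $x'+u_x$ and $v'+u_v$ lie in the same set. Then
\[
0\le\langle u_x,x'-v'\rangle\le\langle u_x-u_v,x'-v'\rangle\le\tfrac14\|x'+u_x-v'-u_v\|^2\le\frac t{4R}.
\]
Thus $\ell_x(v')\ge t/2\ge\ell_x(\bar x)$, and so $\ell_x(v)\ge t/2$. By Markov's inequality, the points $v$ belonging to any one set have mass at most $2/t$. Hence $\mu(s>t)=O((R/t)^{(d-1)/2}/t)$. Integrate this over $t\ge 2R^{(d-1)/(d+1)}$, and use the bound $1$ for smaller $t$.
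\end{proof}

Treat the two labels separately. For $\|w\|\le R$ the loss at $x$ is $\ell(x)_+$ with $\|\nabla\ell\|\le R$. Applying the definition of $s$ to $\ell/(1+\E_\mu\ell_+)$ gives
\[
1+\ell(x)_+\le(1+s(x))\E_\mu(1+\ell_+).
\]
To compress a weighted set $\mu$, draw $\tO(R^{(d-1)/(d+1)}/\eps^2)$ points with probability proportional to $(1+s)\mu$, and reweight them so that sums are unbiased. Fix an $\eps$-net of $\{\|w\|\le R\}$ containing $0$. By Lemma~\ref{lem:sens} and a Chernoff bound, with probability $1-\frac1{100n}$ the weighted sum of $1+h_w$ is preserved within a factor $1\pm\eps/\Lambda$ on the whole net. Weights are stored to the same relative precision.

Merge-and-reduce now gives a weighted set whose objective is within $O(\eps)(1+F_\lambda(w))$ of $F_\lambda(w)$ on the net. The case $w=0$ shows that its total weight is $O(n)$. So both loss terms are $O(1)$-Lipschitz, and the estimate extends to all $\|w\|\le R$. Minimizing over this ball gives an $O(\eps)$-minimizer. This proves the bound $\tO(\eps^{-2}\lambda^{-(d-1)/(2d+2)})$ in Theorem~\ref{thm:low}.

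\section{Optimization}

We begin with the two remaining algorithms, and then turn to lower bounds.

\begin{theorem}\label{thm:grad}
For fixed $d\ge2$, $S_d(\lambda,\eps)=\tO((\lambda\eps)^{-d/(d+1)})$.
\end{theorem}

\begin{proof}
Call an intersection of at most two halfspaces a \emph{wedge}. Any $j$ wedges cut $\R^d$ into $O(j^d)$ membership classes. By the theorem of Matou\v sek, Welzl and Wernisch \cite{MWW} for set systems with this property, any $2m$ points have a two-colouring with discrepancy $O(m^{1/2-1/(2d)}\sqrt{\log m})$ on all wedges.

\subparagraph*{Sketch.}
For each label and each $j$, keep a buffer of points of weight $2^j$. When it holds $2m$ points, colour them, move the smaller colour class to the next buffer, and discard the other class. Total weight never increases, so buffer $j$ is emptied at most $n/(2^{j+1}m)$ times. For each label, the weight of every wedge is therefore correct up to $\eta n$, where $\eta=\tO(m^{-(d+1)/(2d)})$. Choose $m$ so that $\eta\le\sqrt{\lambda\eps}$.

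\subparagraph*{Query algorithm.}
Let $\tilde F$ be \eqref{eq:F} with the sum replaced by the weighted sum over stored points. Output its minimizer $\hat w$.

We claim that $F_\lambda-\tilde F$ is $12\eta$-Lipschitz. For a unit vector $u$ and $w$ outside finitely many hyperplanes, the derivative of $h_w(z)$ in direction $u$ is
\[
-\langle u,z\rangle\ind[\langle w,z\rangle<1]=2\cdot\ind[\langle w,z\rangle<1]-\int_{-2}^2\ind[\langle u,z\rangle>t,\ \langle w,z\rangle<1]\,dt .
\]
For a fixed label, each indicator is that of a wedge. So each label contributes at most $6\eta$, which proves the claim. By \eqref{eq:sc} applied to $\tilde F$,
\[
F_\lambda(\hat w)-F_\lambda(w^*)\le12\eta\|\hat w-w^*\|-\tfrac\lambda2\|\hat w-w^*\|^2\le72\eta^2/\lambda=O(\eps).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sample}
For every $d$, $S_d(\lambda,\eps)=\tO(dN^*)$.
\end{theorem}

\begin{proof}
If $d\ge\eps/\lambda$, then $N^*=U$ and we use SGD. Otherwise we store $N=C\Lambda^3r\sqrt d/\eps^2=\tO(N^*)$ i.i.d.\ uniform points, with $C$ a large constant, and minimize their objective $\hat F$.

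Let $\mathcal W$ be the convex set of $\eps$-minimizers. It lies within distance $r$ of $w^*$, and $\E_ih_w(z_i)\le2$ on it. Consider the seminorm $\|w\|_*=\max_i|\langle w,z_i\rangle|$. The dual Sudakov inequality \cite{PT} says that the Euclidean ball of radius $r$ is covered by $\exp(O(r^2(\E\|g\|_*)^2/t^2))$ balls of $\|\cdot\|_*$-radius $t$, where $g$ is a standard Gaussian vector. Here $(\E\|g\|_*)^2=O(\log 2n)=O(\Lambda)$.

Put $t_j=2^{1-j}r$, and let $J=O(\Lambda)$ be the first index with $t_J\le\eps/8$. Together with the volume bound, the inequality gives $t_j$-nets $\mathcal N_j\subseteq\mathcal W$ for $j\le J$, with $\mathcal N_0=\{w^*\}$ and
\[
\log|\mathcal N_j|=O\big(\Lambda\min\{d,r^2/t_j^2\}\big)=O\big(\Lambda r\sqrt d/t_j\big).
\]
Take $w\in\mathcal N_j$ and $w'\in\mathcal N_{j-1}$ with $\|w-w'\|_*\le3t_j$. On the data, $h_w-h_{w'}$ is bounded by $3t_j$ and has mean absolute value at most $4$, so its variance is at most $12t_j$. By Bernstein's inequality and a union bound, with probability $0.99$ the sample mean of every such difference is within
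\[
O\Big(\sqrt{\Lambda r\sqrt d/N}+\Lambda r\sqrt d/N\Big)\le\frac\eps{4J}
\]
of its true mean. For $w\in\mathcal W$, telescoping through the nearest points of the nets gives
\[
\big|(\hat F(w)-\hat F(w^*))-(F_\lambda(w)-F_\lambda(w^*))\big|\le\eps/4+2t_J\le\eps/2 .
\]
So $\hat F>\hat F(w^*)$ on the boundary of $\mathcal W$. By convexity, the minimizer of $\hat F$ lies in $\mathcal W$.
\end{proof}

\subsection{Preliminaries for the lower bounds}

\subsubsection{Notation}

In each reduction Alice runs the algorithm on her points and sends its state to Bob. He may continue from this state with several different suffixes. Running independent copies lets him reduce the error probability.

We describe instances by giving the points masses that sum to $1$, of which Alice's share is a fixed rational number. Each player rounds their own masses to multiples of $1/n$, keeping their total. For a suitable $n=\poly(dU)$ this changes the objective by at most $\eps/4$ on $\{\|w\|\le R\}$. An $\eps/2$-minimizer of the stream is then an $\eps$-minimizer of the weighted instance. The factor $2$ affects only constants, and we ignore it.

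We identify $w=(\theta,b)$ with the affine function $w(x)=\theta^Tx+b$. A point is \emph{active} at $w$ if its loss is positive. We use Fano's inequality in the following form: a message from which $L$ uniformly random bits can be guessed, with an expected fraction of errors at most $1/10$, has $\Omega(L)$ bits.

\subsubsection{Lemmas}

The first lemma contains the high-dimensional construction.

\begin{lemma}\label{lem:high}
There are absolute constants $c,C>0$ with the following property. Let $d\ge C\Lambda$, let $k\geq1$ be odd, let $q\ge2$ be an integer, and put $M=q^k$ and $Y=1+\sqrt{M\Lambda/d}$. If
\begin{equation}\label{eq:cond}
kq\le d/4,\qquad Mk\le cU,\qquad\eps k^2Y\le c,\qquad\eps k^3Y^2q/M\le c,
\end{equation}
then $S_d(\lambda,\eps)=\Omega\big(d\sqrt{UM/k}\,/\log(2k)\big)$.
\end{lemma}

\begin{proof}
Let $c_1$ be a small constant, and take $c$ much smaller than $c_1$. Put
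\[
K=\big\lfloor\sqrt{c_1U/(Mk)}\big\rfloor\ge1,\qquad N=KM,\qquad T=\frac Y{\lambda N}.
\]
Since $c_1U/4\le K^2Mk\le c_1U$, we have $T\le4\eps KkY/c_1$. Then \eqref{eq:cond} gives
\begin{equation}\label{eq:T}
Tk\le K,\qquad\lambda T^2k^2q\le\frac{16\,\eps k^3Y^2q}{c_1M}\le10^{-3}.
\end{equation}

\subparagraph*{Alice's points.}
Fix unit vectors $a_1,\dots,a_K$ in dimension $O(\Lambda)$ with pairwise inner products at most $1/2$. For $s\in[q]^k$ let $u_s=k^{-1/2}\sum_{t=1}^ke_{t,s_t}\in\R^{k\times q}$. Alice's input consists of $N$ independent uniform payloads $v_{j,s}\in\{\pm D^{-1/2}\}^D$. She inserts
\[
x_{j,s}=\tfrac12(1,a_j,u_s,v_{j,s}),\qquad j\in[K],\ s\in[q]^k,
\]
each with label $-1$ and mass $\frac1{5N}$. Here $D\ge d/2$ is chosen to make the total dimension $d$. Let $\bar x_{j,s}$ be $x_{j,s}$ with its payload replaced by zero.

\subparagraph*{Bob's points.}
Bob chooses $j\in[K]$ and $\xi\in\{\pm1\}^{k\times q}$, and sets
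\[
\theta_0=2\big(-1-4Tk,\ 4Tk\,a_j,\ T\sqrt k\,\xi,\ 0\big).
\]
Then $\lambda\|\theta_0\|^2\le\lambda(8+100T^2k^2q)\le0.11$, and
\[
1+\theta_0^Tx_{j',s}=-4Tk\,(1-\langle a_j,a_{j'}\rangle)+T\sum_t\xi_{t,s_t}.
\]
Let $A=\{s:\sum_t\xi_{t,s_t}>0\}$. As $k$ is odd, this expression is at least $T$ if $j'=j$ and $s\in A$, and at most $-T$ otherwise. Bob defines $p_\pm$ by $p_++p_-=\frac45$ and $p_+-p_-=\frac{|A|}{5N}$. He inserts the origin with label $-1$ and mass $p_-$, and the point
\[
x_+=\frac1{p_+}\Big(\lambda\theta_0+\frac1{5N}\sum_{s\in A}\bar x_{j,s}\Big)
\]
with label $+1$ and mass $p_+$. Since $p_+\ge\frac25$, we have $\|x_+\|\le1$. By \eqref{eq:T}, $\theta_0^Tx_+\le\frac52(0.11+\frac{Tk}{5K})<1$.

\subparagraph*{The optimum.}
Let $V=\sum_{s\in A}v_{j,s}$ and $\theta_1=\theta_0-\frac1{10\lambda N}(0,0,0,V)$. By Hoeffding's inequality, except with probability $2Ne^{-4\Lambda}\le2U^{-3}$, every payload $v$ satisfies $|\langle V,v\rangle|\le1+4\sqrt{M\Lambda/d}$. In that case $|(\theta_1-\theta_0)^Tx_{j',s}|\le\frac{4Y}{20\lambda N}<T$ for all $j',s$. So at $(\theta_1,0)$ the objective is differentiable, and the active points are Bob's two points and the $x_{j,s}$ with $s\in A$. The gradient there is
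\[
\Big(\lambda\theta_1+\frac1{5N}\sum_{s\in A}x_{j,s}-p_+x_+,\ \ \frac{|A|}{5N}-p_++p_-\Big)=0 .
\]
Hence $w^*=(\theta_1,0)$.

\subparagraph*{Decoding.}
Let $\delta=(c_1/k)^2$, so that $2U^{-3}\le\delta$, and run $O(\log(1/\delta))$ copies. With probability $1-\delta$, most outputs are within $r$ of $w^*$. Bob selects an output that is within $2r$ of most outputs, and hence within $3r$ of $w^*$. Its last block gives an estimate $\hat V$ with
\[
\|\hat V-V\|^2\le(30\lambda Nr)^2=1800N^2/U\le1800\,c_1M/k .
\]
He sets $\hat V=0$ if the selection fails or if $\|\hat V\|>\delta^{-1/4}\sqrt M$. Since $\E\|V\|^4\le3M^2$, the displayed bound holds outside an event of probability $O(\delta)$. By Cauchy--Schwarz, this event contributes $O(\sqrt\delta M)$ to the expected squared error. Thus $\E\|\hat V-V\|^2=O(c_1M/k)$ for every $j$ and $\xi$.

For uniform $\xi$, the characters $\chi_s(\xi)=\prod_t\xi_{t,s_t}$ are orthonormal. If $s'\ne s$, then $\E_\xi[\ind[s'\in A]\chi_s]=0$, because $\chi_s$ contains a variable on which the indicator does not depend. If $s'=s$, the expectation is half the top Fourier coefficient of majority. This is a number $\mu_k$ with $|\mu_k|=2^{-k}\binom{k-1}{(k-1)/2}\ge(8k)^{-1/2}$. So $\E_\xi[V\chi_s]=\mu_kv_{j,s}$, and Bessel's inequality gives
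\[
\sum_s\big\|v_{j,s}-\mu_k^{-1}\E_\xi[\hat V\chi_s]\big\|^2\le8k\,\E_\xi\|\hat V-V\|^2 .
\]
The right side has expectation $O(c_1M)$, and each coordinate with the wrong sign adds at least $1/D$ to the left side. So Bob guesses all $ND$ bits with an expected error fraction $O(c_1)\le1/10$. Fano's inequality completes the proof, as $N=\Theta(\sqrt{UM/k})$.
\end{proof}

In low dimensions there are no spare coordinates for payloads, and Bob uses a different device. Suppose $w_0(\pi)=y\in\{\pm1\}$. A \emph{pin of strength $\gamma$} at $\pi$ consists of mass $2\gamma$ at $(\pi,y)$ and mass $\gamma$ at $(\pi,-y)$. Its loss at $w$ is at least $2\gamma+\gamma|w(\pi)-w_0(\pi)|$, with equality when $w(\pi)=w_0(\pi)$.

\begin{lemma}\label{lem:pin}
Let $\pi_0,\dots,\pi_d\in\R^d$ be affinely independent, and let $\beta_0,\dots,\beta_d$ be the affine functions with $\beta_i(\pi_j)=\ind[i=j]$. Suppose that $F_\lambda$ is the sum of pins for $w_0$ at $\pi_1,\dots,\pi_d$, of strengths $\gamma_1,\dots,\gamma_d$, and a remainder $G$ that is differentiable at $w_0$. Put $g_j=\langle\nabla G(w_0),\beta_j\rangle$. Assume that $|g_j|\le\gamma_j$ for $j\ge1$, that every hinge term of $G$ is affine on the segment $w_0+[-\rho,\rho]\beta_0$, and that
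\[
|g_0|>2\eps/\rho+\|\beta_0\|\sqrt{2\lambda\eps}.
\]
Then every $\eps$-minimizer $\hat w$ satisfies $g_0\cdot(\hat w(\pi_0)-w_0(\pi_0))<0$.
\end{lemma}

\begin{proof}
For $|t|\le\rho$ we have $F_\lambda(w_0+t\beta_0)-F_\lambda(w_0)=g_0t+\frac\lambda2\|\beta_0\|^2t^2$. At $t=-2\eps/g_0$ this is less than $-\eps$, so $F_\lambda(\hat w)<F_\lambda(w_0)$. Write $\hat w-w_0=\sum_jt_j\beta_j$, where $t_j=\hat w(\pi_j)-w_0(\pi_j)$. By convexity of $G$,
\[
0>F_\lambda(\hat w)-F_\lambda(w_0)\ge\sum_{j\ge0}g_jt_j+\sum_{j\ge1}\gamma_j|t_j|\ge g_0t_0.\qedhere
\]
\end{proof}

Next we show that halfspace counting is hard even for hyperplanes that avoid the points by a wide margin. Write $p=(p',p_d)$ for $p\in\R^d$, and let $\phi_{a,t}(p)=p_d-a^Tp'-t$.

\begin{lemma}\label{lem:count}
For fixed $d\ge2$ there is $c\in(0,1)$ such that, for every integer $m\ge1/c$, there are points $p_1^\pm,\dots,p_m^\pm\in[0,1]^d$ with the following property. Call $\phi=\phi_{a,t}$ \emph{admissible} if $a\in[0,1]^{d-1}$, $|t|\le d+1$, and $|\phi|\ge cm^{-2/(d+1)}$ at all $2m$ points. For $\sigma\in\{\pm1\}^m$ let $n_\sigma(\phi)=|\{i:\phi(p_i^{\sigma_i})>0\}|$.

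Suppose that Alice has $K$ strings in $\{\pm1\}^m$ and sends one message. Suppose that for each of her strings $\sigma$, each admissible $\phi$, and each $\nu\in[0,m]$ with $|n_\sigma(\phi)-\nu|\ge cm^{(d-1)/(2d)}$, Bob finds the sign of $n_\sigma(\phi)-\nu$ with probability $0.9$. Then the message has $\Omega(Km)$ bits.
\end{lemma}

\begin{proof}
Put $h=m^{-1/d}$, so that $\sqrt{hm}=m^{(d-1)/(2d)}$. Distances in this proof are in $\ell_\infty$. We use the following fact twice.
\begin{quote}
$(*)$ Let $x$ be uniform in a box in $\R^d$ with integer corners, and let $B>1$. With probability at least $1-2^d\delta$, the box contains a rational point with common denominator at most $B$ within distance $\delta^{-1}B^{-1-1/d}$ of $x$.
\end{quote}
Indeed, by Dirichlet's theorem some positive integer $Q\le B$ puts $Qx$ within $B^{-1/d}$ of $\mathbb Z^d$. Each fixed $Q$ does so with probability at most $2^d/B$. Hence $Q>\delta B$ except with probability $2^d\delta$.

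\subparagraph*{The points.}
Let $A>1$, and take a maximal $A^{-1-1/d}$-separated set of rational points in $[0,1]^d$ with denominator at most $A$. By $(*)$ with $\delta=2^{-d-1}$, balls of radius $O(A^{-1-1/d})$ around these points cover half of the cube. So there are $\Omega(A^{d+1})$ points. Divide the cube into $\Theta(A^{d+1})$ equal subcubes, at most half as many as there are points, and pair up points within subcubes. For a suitable $A=\Theta(m^{1/(d+1)})$ we obtain $m$ pairs $p_i^\pm$. Each pair has diameter $O(h)$, and the $2m$ points are $\Omega(h)$-separated. By a volume bound, every hyperplane splits $O(hm)$ pairs.

\subparagraph*{Discrepancy.}
For $u\in\R^m$ let
\[
D_u(\phi)=\sum_iu_i\big(\ind[\phi(p_i^+)>0]-\ind[\phi(p_i^-)>0]\big).
\]
The quantity $n_\sigma(\phi)-D_\sigma(\phi)/2$ does not depend on $\sigma$. We claim that for $(a,t)$ uniform in $[0,1]^{d-1}\times[-d,d]$,
\begin{equation}\label{eq:disc}
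\E D_u(\phi_{a,t})^2=\Omega(h\|u\|_2^2).
\end{equation}
Let $f(\omega)=\sum_iu_i(e^{-\mathrm i\omega^Tp_i^+}-e^{-\mathrm i\omega^Tp_i^-})$. The function $t\mapsto D_u(\phi_{a,t})$ is supported in $[-d,d]$, and its Fourier transform at $\zeta$ has modulus $|f(-\zeta a,\zeta)|/|\zeta|$. Apply Plancherel's identity and substitute $\omega=(-\zeta a,\zeta)$, which has Jacobian $|\zeta|^{d-1}$. For every $L>0$ this gives
\[
\E D_u(\phi_{a,t})^2=\Omega\Big(L^{-d-1}\int_{[-L,0]^{d-1}\times[L,2L]}|f(\omega)|^2\,d\omega\Big).
\]
Multiply the integrand by the product of the tent functions of height one on the sides of this cube. The integral becomes $(L/2)^d$ times a Hermitian form in the $2m$ coefficients $\pm u_i$. Its diagonal entries are $1$, and its entry for points $p\ne\tilde p$ has modulus at most $\prod_j\min\{1,16/(L(p_j-\tilde p_j))^2\}$. By separation, the off-diagonal moduli in each row sum to at most $(1+O((Lh)^{-2}))^d-1$. This is at most $1/2$ when $L$ is a large constant times $1/h$, and \eqref{eq:disc} follows.

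\subparagraph*{Admissible hyperplanes.}
Let Alice's strings be uniformly random, and consider one of them, $\sigma$. For each fixed $\phi$ we have $\E_\sigma D_\sigma(\phi)^4=O((hm)^2)$. Let $\delta>0$ be a small constant; implied constants depend on it only where indicated.

Apply $(*)$ to $(a,t)$ with $B=(\delta^2h)^{-d/(d+1)}=O_\delta(m^{1/(d+1)})$. Except with probability $O(\delta)$, we get rational coefficients within $\delta h$ of $(a,t)$. At each of our points, the corresponding affine function is either zero or at least $1/(AB)$ in absolute value. Adding $1/(2AB)$ to it gives a function $\tilde\phi$ that is admissible if $c$ is small enough.

For large $m$ we have $1/(AB)\le\delta h$, so $|\tilde\phi-\phi_{a,t}|=O(\delta h)$ on the cube. Since $t$ is uniform, the signs of $\tilde\phi$ and $\phi_{a,t}$ differ at a given point with probability $O(\delta h)$. As the $\sigma_i$ are independent signs, replacing $D_\sigma(\phi_{a,t})$ by $D_\sigma(\tilde\phi)$ causes mean squared error $O(\delta hm)$. When $(*)$ fails, Bob uses the estimate $0$, which adds another $O(\delta hm)$.

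\subparagraph*{Decoding.}
Bob compares $D_\sigma(\tilde\phi)$ with thresholds spaced $\delta\sqrt{hm}$ apart in the interval $I=[-\sqrt{hm}/\delta,\sqrt{hm}/\delta]$. Comparisons with $\nu\notin[0,m]$ are trivial. For the others he takes a majority over $O_\delta(1)$ independent messages. If $c\le\delta$, he obtains an estimate in $I$ that, with probability $1-\delta^3$, is within $O(\delta\sqrt{hm})$ of the point of $I$ nearest to $D_\sigma(\tilde\phi)$. By the fourth moment bound, truncating to $I$ adds $O(\delta^2hm)$ to the mean squared error.

Altogether Bob has a function $\hat D(a,t)$ with $\E(\hat D(a,t)-D_\sigma(\phi_{a,t}))^2=O(\delta hm)$. He outputs the string $\hat\sigma$ for which $D_{\hat\sigma}$ is closest to $\hat D$ in $L_2$. By the triangle inequality and \eqref{eq:disc}, $\E\|\hat\sigma-\sigma\|_2^2=O(\delta m)$. For small $\delta$ this is an error fraction below $1/10$. Apply Fano's inequality to all $K$ strings together.
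\end{proof}

\subsection{Proofs of Main Results}

All the upper bounds have been proved, so only the lower bounds remain.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Note that $N^*=\min\{U,\sqrt{Ud}/\eps\}$. We apply Lemma~\ref{lem:high}, and let $c'$ be a constant much smaller than its $c$.

Suppose first that $\eps\le c'\Lambda^{-3}$. Take $q=2$, and let $k$ be the largest odd integer with
\[
M=2^k\le\min\Big\{\frac{cU}\Lambda,\ \frac{c^2d}{4\eps^2\Lambda^5}\Big\}.
\]
The right side is at least $2$, and $k\le\Lambda$. We have $\eps k^2Y\le c'+c/2$ and $\eps k^3Y^2q/M\le4\eps\Lambda^3(1/M+\Lambda/d)\le8c'$, so \eqref{eq:cond} holds. The lemma gives $\Omega(dN^*/(\Lambda^3\log\Lambda))$.

If $\eps>c'\Lambda^{-3}$, take $k=1$ and $q=M=\lfloor\min\{cU,d/\Lambda\}\rfloor$. Then $Y\le2$, and \eqref{eq:cond} holds for $\eps\le c/4$. The lemma gives $\Omega(d\min\{U,\sqrt{Ud/\Lambda}\})=\Omega(dN^*/\Lambda^{7/2})$.

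For the last assertion, fix an odd $k\ge2/\gamma$ and take $q=\lfloor(c''U)^{1/k}\rfloor$, with $c''=c''(\gamma)$ small. For small $\eps$ we have $M=\Theta_\gamma(U)$ and $kq\Lambda\le d$. Also $\eps Y\le\eps+\sqrt{c''\eps\Lambda/(\lambda d)}\le\eps+\sqrt{c''}$ and $Y^2q/M\le2+2q\Lambda/d\le4$. So \eqref{eq:cond} holds, and the lemma gives $\Omega_\gamma(dU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We reduce from \textsc{Augmented Indexing}. Alice has $\sigma\in\{0,1\}^m$, and Bob, who knows $i$ and $\sigma_1,\dots,\sigma_{i-1}$, must find $\sigma_i$. This takes $\Omega(m)$ bits \cite{MNSW}.

Alice inserts the points $x_j=\frac12+\frac{2j-\sigma_j}{4m}$ with label $-1$ and mass $\frac1{50m}$ each. Bob takes
\[
\pi_0=\frac12+\frac{2i-1/2}{4m},\qquad\pi_1=0,\qquad w_0(x)=1-\frac{2x}{\pi_0},
\]
so that $\beta_0(x)=x/\pi_0$ and $\beta_1=1-\beta_0$. Alice's active points are those below $\pi_0$. These are the $x_j$ with $j<i$, together with $x_i$ if $\sigma_i=1$. Hence her points and the regularizer contribute to $g_0$ one of two values known to Bob, according to $\sigma_i$. The two values differ by at least $\frac1{100m}$, and their midpoint $\tau$ satisfies $|\tau|\le\frac1{50}+8\lambda$.

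Bob places mass $2|\tau|$ at $\pi_0/2$, where $w_0$ vanishes, with the label that makes it contribute $-\tau$ to $g_0$. Now $|g_0|\ge\frac1{200m}$, and the sign of $g_0$ determines $\sigma_i$. He spends the remaining mass on a pin at $\pi_1$. Its strength is at least $0.3$, whereas $|g_1|\le9\lambda+\frac1{50}+|\tau|<0.3$.

Outside the pin, every hinge argument has absolute value at least $\frac1{4m}$, and $|\beta_0(x)|\le2$. So we may take $\rho=\frac1{8m}$. Lemma~\ref{lem:pin} reveals the sign of $g_0$ provided that $\frac1{200m}>16m\eps+2\sqrt{2\lambda\eps}$. This holds for some $m=\Theta(\eps^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $k\ge1$ be an integer with $k^{2d+2}\le10^{-4}/\lambda$, and put $K=k^{d-1}$. We solve the problem of Lemma~\ref{lem:count} for $K$ strings $\sigma^P$, indexed by $P\in10d\cdot\{1,\dots,k\}^{d-1}$. Let $s>0$ be a small rational constant depending on $d$. Constants implied by $O(\cdot)$ below do not depend on $s$.

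\subparagraph*{Alice's points.}
Define affine bijections of $\R^d$ by
\[
E_P(p)=\Big(\frac{e_1}2+\frac sk(P+p'),\ \ \frac{s^2}{k^2}\big(p_d-\|P\|^2-2P^Tp'\big)\Big).
\]
They place $K$ copies of the unit cube along a paraboloid, within $O(s)$ of $(e_1/2,0)$. Let $\beta_0(x)=2x_1$, where $x_j$ now denotes the $j$-th coordinate of $x$. Then $\beta_0\in[1,2]$ on these copies. Put $\mu=s/(Km)$. For each $P$ and $i$, Alice inserts $x=E_P(p_i^{\sigma^P_i})$ with label $-1$ and mass $\mu/\beta_0(x)$. She brings her total mass up to $s$ with a filler point $(0,\dots,0,-\frac12)$ of label $-1$.

\subparagraph*{Bob's points.}
Given $P$, an admissible $\phi=\phi_{a,t}$ and $\nu\in[0,m]$, Bob sets
\[
T=8s^2K,\qquad\ell=T\cdot\phi\circ E_P^{-1},\qquad w_0=\ell-1 .
\]
At $w_0$, a point $x$ with label $-1$ has loss $\ell(x)_+$. Expanding the definition gives $\ell(x)=H(x_d-\psi(x'))$, where $H=8k^{d+1}$ and
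\[
\psi(x')=-\frac sk(2P-a)^T\Big(x'-\frac{e_1}2\Big)+\frac{s^2}{k^2}\big(\|P\|^2-a^TP+t\big).
\]
All coefficients of $\psi$ are $O(s)$, and $\lambda H^2\le0.0064$. In particular the filler is inactive.

For $P'=P+v\ne P$ we have $E_P^{-1}E_{P'}(p)=(p'+v,\ p_d-\|v\|^2-2v^Tp')$. If $p\in[0,1]^d$, the value of $\phi$ at this point is at most $d+2-\|v\|^2+3\sqrt d\,\|v\|\le-1$, since $\|v\|\ge10d$. So Alice's active points are exactly the $n_{\sigma^P}(\phi)$ points of copy $P$ at which $\phi$ is positive.

Bob inserts $x^+=E_P(0,t-1)$ with label $+1$ and mass $\tau/\beta_0(x^+)$, where
\[
\tau=\lambda\langle w_0,\beta_0\rangle+\mu\nu .
\]
Since $\langle w_0,\beta_0\rangle=2H\frac sk(2P_1-a_1)$ and $\lambda H\le1/K$, we have $0<\tau=O(s/K)$. The point $x^+$ is active, with loss $2+T$. Finally he takes
\[
\pi_0=(\tfrac{e_1}2,\psi(\tfrac{e_1}2)),\quad\pi_1=(0,\psi(0)),\quad\pi_j=(\tfrac{e_j}2,\psi(\tfrac{e_j}2))\ \ (1<j<d),\quad\pi_d=(0,\psi(0)+\tfrac2H).
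\]
These points lie in the unit ball. The function $w_0$ equals $+1$ at $\pi_d$ and $-1$ at the others. Bob spends the remaining mass, which is at least $0.9$, on pins at $\pi_1,\dots,\pi_d$. He gives them strengths $\gamma_1,\gamma_d\ge0.1$ and $\gamma_j\ge0.1/d$ for $1<j<d$.

\subparagraph*{Analysis.}
We check the hypotheses of Lemma~\ref{lem:pin}. The dual functions are $\beta_0=2x_1$, $\beta_j=2x_j$ for $1<j<d$, $\beta_d=\ell/2$, and $\beta_1=1-\sum_{j\ne1}\beta_j$. The active points outside the pins have total mass $O(s/K)$, and every $|\beta_j|$ is $O(K)$ at these points. So they contribute $O(s)$ to each $g_j$. The regularizer contributes $\lambda\langle w_0,\beta_j\rangle$. This is $O(s)$ for $1<j<d$, and for $j\in\{1,d\}$ its absolute value is at most $\lambda(H^2/2+1+O(sH^2))\le0.0064$. Hence $|g_j|\le\gamma_j$ for all $j\ge1$ when $s$ is small. By the choice of masses,
\[
g_0=\lambda\langle w_0,\beta_0\rangle+\mu\,n_{\sigma^P}(\phi)-\tau=\mu\,(n_{\sigma^P}(\phi)-\nu).
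\]
Outside the pins, admissibility makes every hinge argument at least $Tcm^{-2/(d+1)}$ in absolute value. So we may take $\rho=Tcm^{-2/(d+1)}/2$.

Whenever $|n_{\sigma^P}(\phi)-\nu|\ge cm^{(d-1)/(2d)}$, Lemma~\ref{lem:pin} now reveals the sign of $n_{\sigma^P}(\phi)-\nu$, provided that
\[
\frac{cs}K\,m^{-\frac{d+1}{2d}}>\frac{\eps\,m^{2/(d+1)}}{2cs^2K}+2\sqrt{2\lambda\eps}.
\]
Since $\frac{d+1}{2d}+\frac2{d+1}=\frac1\alpha$, this holds when $m$ is a small constant times
\[
m^*=\min\big\{\eps^{-\alpha},\ (K^2\lambda\eps)^{-d/(d+1)}\big\}.
\]
Lemma~\ref{lem:count} gives $S_d(\lambda,\eps)=\Omega(Km^*)$, as long as $m^*$ exceeds a constant.

The two terms in $m^*$ are equal exactly when $K^2\lambda=\eps^\kappa$. If $\lambda\ge\eps^\kappa$, take $k=1$, so that $m^*=(\lambda\eps)^{-d/(d+1)}$. Otherwise take the largest permitted $k$ with $K^2\lambda\le\eps^\kappa$. Then $m^*=\eps^{-\alpha}$ and $K=\Theta(\min\{\sqrt{\eps^\kappa/\lambda},\lambda^{-(d-1)/(2d+2)}\})$. In both cases $m^*$ is large for small $\eps$, and the theorem follows.
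\end{proof}

\end{document}
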